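\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\e}{\mathrm{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\Pb}{\overline{\Phi}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Sparsifying convex sets of bounded width]{Gaussian sparsification of
convex sets with bounded geometric width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex sets, in any dimension, which are cut out by halfspaces lying
within distance $r$ of the origin. De, Nadimpalli, O'Donnell and Servedio showed
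that such a set agrees, outside Gaussian measure $\eps$, with an intersection of
halfspaces whose number depends only on $r$ and $\eps$. They asked how close
their bound is to the truth. We prove that the number needed in the worst case
is $\exp(\Theta(r^4/\eps^2))$, for all $r\ge1$ and all errors $\eps<1/2$ bounded
away from $1/2$. The earlier lower bounds were $\exp(\Omega(r^2))$ for fixed
$\eps$ and $\exp(\Omega(1/\eps))$ for fixed $r$. The hard sets are products of
many blocks, each containing a cubic form which is asymptotically independent of
every polyhedron with few faces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns convex sets of the form
\begin{equation}\label{width}
K=\bigcap_{t\in T}\{x\in\rr^n:\ \ip{t}{x}\le b_t\},\qquad 0\le b_t\le r,
\end{equation}
where $T$ is a finite or infinite set of unit vectors. Following \cite{DNOS}, we
say that $K$ has \emph{geometric width} at most $r$. An \emph{$N$-polyhedron} is
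an intersection of at most $N$ closed halfspaces, with no restriction on their
directions or positions. Let $\gamma$ be the standard Gaussian measure, and put
\[
N(K,\eps):=\min\{N:\ \gamma(K\triangle L)\le\eps \text{ for some $N$-polyhedron } L\}.
\]
We are interested in
\[
N(r,\eps):=\sup_K N(K,\eps),\qquad r\ge1,\quad 0<\eps<1/2,
\]
where the supremum runs over all dimensions $n$ and all sets \eqref{width}. An
error of $1/2$ is always achieved by the empty set or by the whole space.

The systematic study of $N(K,\eps)$ began with De, Nadimpalli and Servedio
\cite{DNS}. They proved that $N(K,\eps)\le (n/\eps)^{O(n)}$ for every convex
$K\subset\rr^n$, and that the ball of radius $\sqrt n$ needs
$\exp(\Theta(\sqrt n))$ halfspaces at small constant error. Gorodzha, Hoehner
and Kur \cite{GHK} later reduced the general bound to $\exp(O_\eps(n))$.

It is not obvious that $N(r,\eps)$ is finite. This was proved by De, Nadimpalli,
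O'Donnell and Servedio \cite{DNOS}, who obtained
\[
\log\log N(r,\eps)\le \widetilde O(1/\eps^2)\, r^4
\]
from a sparsification theorem for suprema of Gaussian processes, and applied it
to learning and testing. Their model was the Boolean result of Lovett, Wu and
Zhang \cite{LWZ}, by which a CNF formula of width $w$ is approximated at
constant error by one with $2^{O(w)}$ clauses. They asked how far their bound is
from optimal, and proved the lower bounds $\log N(1,\eps)\ge c/\eps$ and, for
small fixed $\eps$, $\log N(r,\eps)\ge cr$.

More recently Nadimpalli \cite{Nad} found the optimal form of the theorem on
suprema, which removes one exponential from the upper bound. He also showed, by
means of a cube, that $\log N(r,\eps)\ge cr^2$ at constant error. The exponent
$r^2$ is the one suggested by the Boolean analogy, since a clause of width $w$
removes mass $2^{-w}$ and a halfspace at distance $r$ removes mass about
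$e^{-r^2/2}$.

We show that the analogy gives the wrong exponent, and we determine the order of
$\log N(r,\eps)$ in both variables at once.

\begin{theorem}\label{main}
There is an absolute constant $C$, and for each $\eps_1<1/2$ a constant
$c(\eps_1)>0$, such that
\begin{equation}\label{maineq}
c(\eps_1)\,\frac{r^4}{\eps^2}\ \le\ \log\bigl(1+N(r,\eps)\bigr)\ \le\
C\,\frac{r^4}{\eps^2}
\qquad\text{for all } r\ge1,\ 0<\eps\le\eps_1 .
\end{equation}
\end{theorem}

The upper bound uses only translates of the halfspaces in \eqref{width}, while
the lower bound holds against all polyhedra. Since $\eps_1$ may be close to
$1/2$, one needs $\exp(\Omega(r^4))$ halfspaces even to predict membership in
$K$ with a fixed small advantage over a coin toss.

For fixed $\eps$, our examples have dimension exponential in $r^2$. We expect
that this is wasteful.

\begin{conjecture}
For each $\eps<1/2$, the lower bound $\exp(\Omega(r^4))$ is attained by sets of
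geometric width at most $r$ in dimension $O(r^4)$.
\end{conjecture}

Section \ref{sec.up} proves the upper bound by turning the normals continuously
onto a net. We know this scheme, in which Sudakov's inequality bounds the net
and the Brascamp--Lieb inequality bounds the motion, from Nadimpalli's work on
suprema \cite{Nad}. Here the motion is measured on the boundary of the set, so
that nothing is lost in $\eps$. Section \ref{sec.ball} constructs a convex
function with a component that polyhedra cannot detect; its main result is
Theorem \ref{indep}. In Section \ref{sec.prod} many copies of that function are
combined into a set of width $r$, which gives the lower bound.

\section{The general set of width $r$}\label{sec.up}

We first collect four standard facts. Throughout the paper, $\e$, $\PR$ and
$\norm{\cdot}_p$ refer to standard Gaussian variables, $\phi$ is the standard
normal density, and $\Pb(z)=\int_z^\infty\phi$. The letter $C$ denotes absolute
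constants which may change from line to line.

\begin{enumerate}
\item[(a)] \emph{Integration by parts.} If $V$ is a locally Lipschitz vector
field which, with its derivatives, grows at most polynomially, then
$\e\dv V=\e\ip{x}{V}$.
\item[(b)] \emph{Concentration.} If $F$ is $\ell$-Lipschitz, then
$\e\, e^{s(F-\e F)}\le e^{s^2\ell^2/2}$ for all real $s$.
\item[(c)] \emph{The Brascamp--Lieb inequality} \cite{BL}. If a probability
measure $\mu$ has a log-concave density with respect to $\gamma$, then
$\var_\mu F\le\int\abs{\nabla F}^2d\mu$.
\item[(d)] \emph{Sudakov's inequality} \cite[Chapter 3]{LT}. A finite set $T$
with $w=\e\max_{t\in T}\ip{t}{x}$ contains, for each $\eta>0$, an $\eta$-net of
at most $\exp(Cw^2/\eta^2)$ points.
\end{enumerate}

The next lemma bounds the cost of turning each normal through a distance $\eta$.
The integration by parts in its proof is a weighted form of Nazarov's argument
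for bounding Gaussian perimeter; see \cite{Naz} and \cite{KOS}.

\begin{lemma}\label{turn}
Let $t_1,\ldots,t_k$ be unit vectors, let $b_1,\ldots,b_k$ be real, and let
$K=\bigcap_i\{\ip{t_i}{x}\le b_i\}$. Put
\[
w=\e\max_i\ip{t_i}{x},\qquad a=\Bigl(\e\max_i(\ip{t_i}{x}-b_i)\Bigr)_+ .
\]
Suppose that $0<\eta\le1$ and that $s_i\in\{t_1,\ldots,t_k\}$ satisfies
$\abs{s_i-t_i}\le\eta$ for each $i$. Then there are real numbers $b_i'$ such
that $L=\bigcap_i\{\ip{s_i}{x}\le b_i'\}$ satisfies
\[
\gamma(K\triangle L)\le C\eta(1+w)e^{-a}.
\]
\end{lemma}

\begin{proof}
For $0\le\alpha\le1$, let $t_i(\alpha)$ be the unit vector in the direction of
$(1-\alpha)t_i+\alpha s_i$. The latter vector has length at least $1/2$. Writing
a dot for $d/d\alpha$, we therefore have
\begin{equation}\label{path}
\abs{\dot t_i(\alpha)}\le2\eta,\qquad \ip{t_i(\alpha)}{x}\le 2S(x),
\quad\text{where } S(x):=\bigl(\max_j\ip{t_j}{x}\bigr)_+ .
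\end{equation}
Fix $\lambda>0$. For offsets $b_i(\alpha)$ still to be chosen, define
\[
F_\alpha(x)=\frac1\lambda\log\sum_i e^{\lambda(\ip{t_i(\alpha)}{x}-b_i(\alpha))},
\qquad
p_i(x)=e^{\lambda(\ip{t_i(\alpha)}{x}-b_i(\alpha)-F_\alpha(x))}.
\]
We usually omit $\alpha$. The function $F$ is convex and $1$-Lipschitz. The
$p_i$ are log-concave, sum to one, and satisfy
$\nabla p_i=\lambda p_i(t_i-\nabla F)$.

Let $\bar x_i=\e[xp_i]/\e p_i=\e[\nabla p_i]/\e p_i$. This is a smooth function
of $\alpha$ and the offsets, and $\abs{\bar x_i}\le2\lambda$. Hence the system
\[
\dot b_i=\ip{\dot t_i}{\bar x_i},\qquad b_i(0)=b_i,
\]
has a solution on $[0,1]$. With this choice,
$\dot F=\sum_ip_i\ip{\dot t_i}{x-\bar x_i}$. In particular $\e\dot F=0$, so
\begin{equation}\label{meanF}
\e F_\alpha=\e F_0\ge \e\max_i(\ip{t_i(0)}{x}-b_i(0)).
\end{equation}
Put $\psi_i=\abs{\ip{\dot t_i}{x-\bar x_i}}$ and $\Psi=\sum_ip_i\psi_i$. By (c),
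applied to each of the measures $p_i\,d\gamma/\e p_i$,
\begin{equation}\label{speed}
|\dot F|\le\Psi,\qquad \e\Psi^2\le\sum_i\e[p_i\psi_i^2]\le4\eta^2 .
\end{equation}

We now transfer this estimate to the level $F=0$. Let $\sigma(v)=1/(1+e^{-v})$,
and set
\[
h(v)=\sigma(\lambda v)\sigma(-v),\qquad
H(v)=\int_{-\infty}^v\lambda\sigma'(\lambda z)\sigma(-z)\,dz .
\]
Since $0\le\sigma'\le\sigma$, we have $H'-h\le h'\le\lambda h$. The vector field
$V=h(F)\sum_ip_i\psi_it_i$ has divergence
\[
\dv V=\sum_ip_i\psi_i\Bigl[h'+(\lambda h-h')\bigl(1-\ip{\nabla F}{t_i}\bigr)\Bigr]
+h\sum_ip_i\ip{\nabla\psi_i}{t_i},
\]
with $h$ and $h'$ evaluated at $F$. As $\ip{\nabla F}{t_i}\le1$ and
$\abs{\nabla\psi_i}\le2\eta$, it follows that
\[
\dv V\ge\bigl(H'(F)-h(F)\bigr)\Psi-2\eta h(F).
\]
Also $\ip{x}{V}\le2h(F)S\Psi$ by \eqref{path}. Thus (a), \eqref{speed} and
H\"older's inequality give
\[
\e[H'(F)\Psi]\le\e\bigl[h(F)\{(1+2S)\Psi+2\eta\}\bigr]
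\le4\eta\norm{h(F)}_4(1+\norm{S}_4).
\]
We have $h(v)\le\min(1,e^{-v})$. So (b) and \eqref{meanF} yield
$\norm{h(F)}_4\le e^{2-a}$ and $\norm{S}_4\le w+C$. Integrating over $\alpha$,
\begin{equation}\label{soft}
\e\abs{H(F_1)-H(F_0)}\le C\eta(1+w)e^{-a}.
\end{equation}

It remains to take $\lambda$ large. Because $\sigma'$ is even and
$\sigma(z)+\sigma(-z)=1$, the function $2H$ is a distribution function, and its
law tends to the point mass at zero as $\lambda\to\infty$. Let
$F^*_\alpha=\max_i(\ip{t_i(\alpha)}{x}-b_i(\alpha))$. Whatever the offsets are,
$0\le F_\alpha-F^*_\alpha\le(\log k)/\lambda$ and
$\PR(\abs{F_\alpha^*}\le\tau)\le k\tau$ for all $\tau>0$. Therefore
\[
\e\abs{2H(F_\alpha)-1\{F^*_\alpha>0\}}\to0\qquad(\lambda\to\infty)
\]
uniformly in the offsets. The lemma follows from \eqref{soft} with
$b_i'=b_i(1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
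The intersection \eqref{width} equals a countable subintersection, so it is
within $\eps/2$ of a finite one. It suffices to approximate a finite
intersection $K$ to within $\eps/2$. We use the notation of Lemma \ref{turn}.
Since $b_i\le r$, we have $0\le w\le r+a$.

If $a^2\ge2\log(2/\eps)$, then $\gamma(K)\le e^{-a^2/2}\le\eps/2$ by (b). In that
case we use the empty set, which is a $2$-polyhedron. Otherwise put
\[
\eta=c\,\eps(1+a)/r .
\]
If $c$ is a small enough absolute constant, then $\eta\le1$ and
\[
C\eta(1+w)e^{-a}\le Cc\,\eps(1+a)(2+a)e^{-a}\le\eps/2 .
\]
Choose the $s_i$ in an $\eta$-net given by (d), and apply Lemma \ref{turn}. Among
halfspaces with the same normal only the smallest is needed. Since
$w\le r(1+a)$, the number that remain is at most
\[
\exp(Cw^2/\eta^2)\le\exp\bigl(Cr^4/(c\eps)^2\bigr). \qedhere
\]
\end{proof}

\section{The perturbed ball}\label{sec.ball}

In this section $m=3d$ is a multiple of three and $y$ is standard Gaussian in
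$\rr^m$. We need a cubic form of variance one whose third derivative is small in
all directions. It comes from the classical random choice of signs; compare
\cite{Kah}.

\begin{lemma}\label{cubic}
There is a harmonic homogeneous cubic polynomial $g$ on $\rr^m$ with $\e g^2=1$
such that, with $A=180$,
\begin{equation}\label{d3}
\abs{D^3g(v_1,v_2,v_3)}\le\frac Am\abs{v_1}\abs{v_2}\abs{v_3}
\qquad(v_1,v_2,v_3\in\rr^m).
\end{equation}
\end{lemma}

\begin{proof}
Let $B(u,v,z)=\sum_{i,j,k\le d}\epsilon_{ijk}u_iv_jz_k$, with independent uniform
signs $\epsilon_{ijk}$. For fixed unit vectors, Hoeffding's inequality shows that
$\abs{B}>5\sqrt d$ has probability at most $2e^{-25d/2}$. The unit sphere of
$\rr^d$ has a $1/6$-net of at most $13^d$ points, and the norm of $B$ is at most
twice its largest absolute value on triples from the net. As
$2\cdot13^{3d}e^{-25d/2}<1$, some choice of signs gives $B$ norm at most
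$10\sqrt d$.

Write $y=(y^1,y^2,y^3)$ with $y^i\in\rr^d$, and let
$g(y)=d^{-3/2}B(y^1,y^2,y^3)$. This is harmonic and $\e g^2=1$. Its third
derivative is a sum of six forms, each of norm at most $10/d$.
\end{proof}

By homogeneity, $D^2g(y)=D^3g(y,\cdot,\cdot)$ and
$\nabla g(y)=\frac12D^2g(y)y$. Hence
\begin{equation}\label{d12}
\norm{D^2g(y)}_{\rm op}\le A\abs y/m,\qquad \abs{\nabla g(y)}\le A\abs y^2/(2m).
\end{equation}
Define
\[
q(y)=\frac{\abs y^2-m}{\sqrt{2m}},\qquad \kappa=\frac1{2A},\qquad P=q+\kappa g .
\]
Since $D^2q=\sqrt{2/m}\,\mathrm{Id}$, \eqref{d12} shows that $P$ is convex on the
ball $\abs y\le2\sqrt m$, and that $\abs{\nabla P}\le4$ there. We extend $P$ by
its tangent planes:
\begin{equation}\label{deff}
f(y)=\sup_{\abs z\le2\sqrt m}\bigl\{\ip{\nabla P(z)}{y}-\beta(z)\bigr\},
\qquad \beta(z)=\ip{\nabla P(z)}{z}-P(z).
\end{equation}
Then $f$ is convex and $4$-Lipschitz, and $f=P$ on the ball. Convexity gives
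$\beta(z)\ge-P(0)=\sqrt{m/2}$, and the gradient bound gives
$\beta(z)\le16\sqrt m-P(0)$. Thus
\begin{equation}\label{beta}
0\le\beta(z)\le17\sqrt m .
\end{equation}

Let $Z$ be a standard normal variable independent of $y$. The moment generating
function of the chi-square law gives
\begin{equation}\label{mgf}
\e\, e^{s(q+\kappa Z)}\le e^{2s^2}\qquad\text{for } \abs s\le\sqrt{m/8}.
\end{equation}
Also $\abs f\le4$ with probability greater than $1/2$, by Markov's inequality
for $\abs y^2$ and for $P^2$. So by (b), each exponential moment of $f$ is
bounded uniformly in $m$.

The main result of this section says that a polyhedron with $e^{o(m)}$ faces
cannot distinguish $f$ from $q+\kappa Z$. Put
\[
\pi(u,y)=\PR\bigl(q(y)+\kappa Z>u\mid y\bigr)=\Pb\Bigl(\frac{u-q(y)}{\kappa}\Bigr),
\]
and for $N\ge2$ let
\[
\mathcal E(m,N)=\sup_{L,u}\,
\abs{\e\bigl[1_L(y)\bigl(1\{f(y)>u\}-\pi(u,y)\bigr)\bigr]},
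\]
where $L$ ranges over the $N$-polyhedra of $\rr^m$ and $u$ over $\rr$.

\begin{theorem}\label{indep}
If $m\to\infty$ and $(\log N)/m\to0$, then $\mathcal E(m,N)\to0$.
\end{theorem}

\noindent{\bf Remark.}
The gauge of an $N$-polyhedron bends in at most $N^2$ fixed directions. For
typical $y$, the curvature of $g$ in each of those directions is
$O(\sqrt{\log N}/m)$. This is negligible beside the curvature $\sqrt{2/m}$ of $q$
until $\log N$ is of order $m$. The following lemma makes the comparison
precise. We prove it after the theorem.

\begin{lemma}\label{smooth}
For each $0<\omega<1$ there is a constant $C_\omega$ with the following
property. If $m\ge4/\omega^2$, $N\ge2$, and $L\subset\rr^m$ is an
$N$-polyhedron, then there is a smooth $W:\rr^m\to[0,1]$, with bounded first and
second derivatives, such that
\[
\e\abs{W-1_L}\le3\omega,\qquad
\e\abs{\nabla W}^2\le C_\omega\sqrt m,\qquad
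\e\abs{\ip{D^2g}{D^2W}}\le C_\omega\sqrt{\frac{\log N}{m}} .
\]
Here the inner product of matrices is the trace inner product.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{indep}]
Consider a sequence $(m,N,L,u)$ with $m\to\infty$ and $(\log N)/m\to0$. We claim
that for all real $a$ and $s$,
\begin{equation}\label{charf}
\e\bigl[1_Le^{iaq+isg}\bigr]-e^{-s^2/2}\,\e\bigl[1_Le^{iaq}\bigr]\to0 .
\end{equation}
We derive a differential equation in $s$, as Nualart and Ortiz-Latorre
\cite{NO} do in their central limit theorem for Wiener chaos.

Fix $\omega$, and take $W$ from Lemma \ref{smooth}. Write $Y=e^{iaq+isg}$ and
$\chi(s)=\e[WY]$. Constants in $O(\cdot)$ may depend on $\omega$, on $a$, and on a
bound for $\abs s$. Since $\Delta g=0$ and $\ip{y}{\nabla g}=3g$, fact (a) gives
$\e[gU]=\frac13\e\ip{\nabla g}{\nabla U}$ for smooth $U$ of polynomial growth
with its gradient. Taking $U=WY$,
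\begin{equation}\label{ode}
\chi'(s)=\frac i3\e\bigl[Y\ip{\nabla g}{\nabla W}\bigr]
-\frac a3\e\bigl[WY\ip{\nabla g}{\nabla q}\bigr]
-\frac s3\e\bigl[WY\abs{\nabla g}^2\bigr].
\end{equation}
The middle term is $O(m^{-1/2})$, because
$\ip{\nabla g}{\nabla q}=3\sqrt{2/m}\,g$. Next, $\e\abs{\nabla g}^2=3$, while (c)
and \eqref{d12} give
\[
\var\abs{\nabla g}^2\le4\,\e\abs{D^2g\,\nabla g}^2\le C/m .
\]
So the last term of \eqref{ode} is $-s\chi(s)+O(m^{-1/2})$.

In the first term we substitute $\nabla g=\frac12D^2g\,y$ and integrate by parts
again. The rows of $D^2g$ have zero divergence, and therefore
\[
2\,\e\bigl[Y\ip{\nabla g}{\nabla W}\bigr]
=\e\bigl[Y\ip{D^2g}{D^2W}\bigr]+\e\bigl[D^2g(\nabla Y,\nabla W)\bigr].
\]
By \eqref{d12}, the product $\norm{D^2g}_{\rm op}\abs{\nabla Y}$ has $L^2$ norm
$O(m^{-1/2})$. Lemma \ref{smooth} and the Cauchy--Schwarz inequality now give
\[
\chi'(s)+s\chi(s)=O\bigl(\sqrt{(\log N)/m}+m^{-1/4}\bigr).
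\]
Hence $\chi(s)-e^{-s^2/2}\chi(0)\to0$. Replacing $W$ by $1_L$ costs at most
$6\omega$, and $\omega$ is arbitrary. This proves \eqref{charf}.

From any subsequence we can extract a further one along which $u$ tends to some
$u_*\in[-\infty,\infty]$ and $(1_L,q,g)$ converges in law to some $(I,Z_0,Z_1)$.
Apply \eqref{charf} both to $L$ and to $\rr^m$. It shows that $Z_1$ is standard
normal and independent of $(I,Z_0)$. In particular $Z_0+\kappa Z_1$ has no
atoms. Since $f=q+\kappa g$ with probability tending to one, both
$\e[1_L1\{f>u\}]$ and $\e[1_L\pi(u,y)]$ converge to
$\e[I\,1\{Z_0+\kappa Z_1>u_*\}]$. Their difference thus tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
If $\gamma(L)\le\omega$ take $W=0$, and if $L=\rr^m$ take $W=1$. Otherwise write
$L=\bigcap_{i\le N}\{\ip{t_i}{y}\le b_i\}$ with unit vectors $t_i$. Let
$y_0=\e[y\mid L]$. By the Cauchy--Schwarz inequality, $\abs{y_0}\le1/\omega$.

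The number $d_i=b_i-\ip{t_i}{y_0}$ is the mean, given $L$, of the nonnegative
variable $b_i-\ip{t_i}{y}$. By Markov's inequality, half the mass of $L$ lies in
a slab of thickness $2d_i$. Such a slab has measure at most $d_i$, so
$d_i\ge\omega/2$. Put
\[
a_i=t_i/d_i,\qquad G(y)=\max_i\ip{a_i}{y-y_0}.
\]
Then $L=\{G\le1\}$ and $G$ is $(2/\omega)$-Lipschitz. As $\PR(G\le1)>\omega$,
fact (b) gives $\norm{G_+}_2\le C_\omega$.

The sets $\{G\le e^v\}$ are the dilates of $L$ about $y_0$, so
\[
\frac{d}{dv}\,\gamma\{G\le e^v\}
=\e\bigl[(m-\ip{y}{y-y_0})\,1\{G\le e^v\}\bigr]\le\sqrt{2m}+1/\omega .
\]
With $\tau=\omega/\sqrt m$, it follows that $\PR(1<G\le1+\tau)\le2\omega$.

Rescale a fixed smooth step to obtain a nondecreasing function $H$ which is $0$
on $(-\infty,1]$ and $1$ on $[1+\tau,\infty)$, with $H'\le C/\tau$ and
$\abs{H''}\le C/\tau^2$. Define
\[
G_\lambda=\frac1\lambda\log\sum_ie^{\lambda\ip{a_i}{y-y_0}},\qquad
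W=1-H(G_\lambda).
\]
We take $\lambda$ so large that $\e\abs{W-1_L}\le3\omega$ and
$\lambda\ge2\sup\abs{H''}$.

Let $R(y)$ be the maximum of $\abs{D^2g(y)(v,v)}$ over the unit vectors $v$
obtained by normalizing the $a_i$ and the nonzero differences $a_i-a_j$. By
\eqref{d3}, this is the largest absolute value of at most $N^2$ linear forms in
$y$, each of norm at most $A/m$. Thus
\begin{equation}\label{Rb}
\norm R_2\le C\sqrt{\log N}/m,\qquad \abs{\nabla R}\le A/m .
\end{equation}
With $p_i=\exp(\lambda\ip{a_i}{y-y_0}-\lambda G_\lambda)$, we have
$\nabla G_\lambda=\sum_ip_ia_i$ and
\[
D^2G_\lambda=\frac\lambda2\sum_{i,j}p_ip_j(a_i-a_j)^{\otimes2},\qquad
(\nabla G_\lambda)^{\otimes2}=\sum_ip_i\,a_i^{\otimes2}-\frac1\lambda D^2G_\lambda .
\]
Consequently
\[
\abs{\ip{D^2g}{D^2G_\lambda}}\le R\,\Delta G_\lambda,\qquad
\abs{D^2g(\nabla G_\lambda,\nabla G_\lambda)}
\le R\Bigl(\abs{\nabla G_\lambda}^2+\frac2\lambda\Delta G_\lambda\Bigr).
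\]
Now set $h(v)=1+\int_{-\infty}^v(\abs{H''}+(H')^2)$. Then
$H'+2\abs{H''}/\lambda\le h\le C/\tau$. In terms of
\[
\mathcal D:=\dv\bigl(h(G_\lambda)\nabla G_\lambda\bigr)
=h'(G_\lambda)\abs{\nabla G_\lambda}^2+h(G_\lambda)\Delta G_\lambda,
\]
the chain rule and the preceding bounds give
\begin{equation}\label{byD}
\abs{\nabla W}^2\le\mathcal D,\qquad \abs{\ip{D^2g}{D^2W}}\le R\,\mathcal D .
\end{equation}
Finally, $\ip{y}{\nabla G_\lambda}\le G_++2/\omega^2$ and
$\abs{\nabla G_\lambda}\le2/\omega$. So (a) and \eqref{Rb} yield
\begin{align*}
\e\mathcal D&=\e\bigl[h(G_\lambda)\ip{y}{\nabla G_\lambda}\bigr]\le C_\omega/\tau,\\
\e[R\mathcal D]&=\e\Bigl[h(G_\lambda)\bigl(R\ip{y}{\nabla G_\lambda}
-\ip{\nabla R}{\nabla G_\lambda}\bigr)\Bigr]
\le\frac{C_\omega}{\tau}\,\frac{\sqrt{\log N}}{m}.
\end{align*}
Since $\tau=\omega/\sqrt m$, the lemma follows from \eqref{byD}.
\end{proof}

\section{The product of many blocks}\label{sec.prod}

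The tangent planes of $\{f\le0\}$ lie at distance of order $\sqrt m$ from the
origin. Used directly, Theorem \ref{indep} would therefore give only the
exponent $r^2$. We gain more by letting a small multiple of $f$ perturb a rare
constraint, and imposing many independent copies of that constraint, in the
manner of the tribes function of Ben-Or and Linial \cite{BoL}.

Given $r\ge1$ and a parameter $\theta>0$, put
\begin{equation}\label{param}
\rho=\frac r2,\qquad \delta=\frac\theta\rho,\qquad
m=3\Bigl\lfloor\frac{\rho^4}{3(17\theta)^2}\Bigr\rfloor .
\end{equation}
We only use parameters for which $m\ge3$. For an integer $M\ge1$, consider $M$
independent standard Gaussian blocks $(\xi_j,y_j)\in\rr\times\rr^m$, and let
\begin{equation}\label{defK}
K=\{\xi_j+\delta f(y_j)\le\rho\ \text{ for all } 1\le j\le M\}.
\end{equation}

\begin{lemma}\label{haswidth}
The set $K$ has geometric width at most $r$.
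\end{lemma}

\begin{proof}
By \eqref{deff}, $K$ is the intersection of the halfspaces
\[
\xi_j+\delta\ip{\nabla P(z)}{y_j}\le\rho+\delta\beta(z),
\qquad j\le M,\quad\abs z\le2\sqrt m .
\]
Each normal has length at least one. By \eqref{beta} and \eqref{param}, each
right side lies between $0$ and $\rho+17\delta\sqrt m\le r$.
\end{proof}

\noindent{\bf Remark.}
Near the level $\rho$, the normal tail is approximately exponential with rate
$\rho$. So a perturbation of size $\delta=\theta/\rho$ affects a fraction of
order $\theta$ of the violations, when $\theta$ is small. It adds only
$O(\delta\sqrt m)$ to the width, which leaves room for $m$ of order
$r^4/\theta^2$. Taking $\theta$ proportional to $\eps$ gives the exponent in
\eqref{maineq}.
\medskip

Write $u_j=(\rho-\xi_j)/\delta$, and define
\[
I_j=1\{f(y_j)>u_j\},\qquad J_j=\pi(u_j,y_j),\qquad \Pi=\prod_{j=1}^M(1-J_j).
\]
Then $1_K=\prod_j(1-I_j)$. The next lemma says that a polyhedron with few faces
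predicts $K$ hardly better than one can from $\Pi$ alone.

\begin{lemma}\label{predict}
For all $\theta_1>0$ and $\omega>0$ there are $c>0$ and $m_0$, depending only on
$\theta_1$ and $\omega$, with the following property. If $\theta\le\theta_1$,
$m\ge m_0$ and $N\le e^{cm}$, then for every $M$ and every $N$-polyhedron $L$,
\begin{equation}\label{predeq}
\gamma(K\triangle L)\ge\e\min(\Pi,1-\Pi)-3\omega M\delta\phi(\rho).
\end{equation}
\end{lemma}

\begin{proof}
We start with a single block. By \eqref{mgf} and the sentence following it, for
all $m$ large in terms of $\theta_1$ and all real $u$,
\[
\e\abs{1\{f>u\}-\pi(u,y)}\le\PR(\abs f\ge\abs u)+\PR(\abs{q+\kappa Z}\ge\abs u)
\le C_{\theta_1}e^{-(\theta_1+1)\abs u}.
\]
The variable $u_1$ is independent of $y_1$ and has density
$\delta\phi(\rho-\delta u)\le\delta\phi(\rho)e^{\theta u}$. We may assume
$N\ge2$. If $Q$ is an $N$-polyhedron in the variables $(\xi_1,y_1)$, then so is
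each of its sections at fixed $\xi_1$. Conditioning on $u_1$ gives
\[
\abs{\e[1_Q(I_1-J_1)]}\le\delta\phi(\rho)\int_{\rr} e^{\theta_1\abs u}
\min\bigl\{\mathcal E(m,N),\,C_{\theta_1}e^{-(\theta_1+1)\abs u}\bigr\}\,du .
\]
The integral tends to zero with $\mathcal E(m,N)$, by dominated convergence. By
Theorem \ref{indep}, we can therefore choose $c$ and $m_0$ so that
\begin{equation}\label{oneblock}
\abs{\e[1_Q(I_1-J_1)]}\le\omega\,\delta\phi(\rho).
\end{equation}

For $M$ blocks we use the identity
\[
1_K-\Pi=\sum_{j=1}^M(J_j-I_j)\prod_{i<j}(1-I_i)\prod_{i>j}(1-J_i).
\]
In the $j$th term, condition on all blocks except the $j$th. The two products
become constants in $[0,1]$, and $L$ becomes an $N$-polyhedron in
$(\xi_j,y_j)$. So \eqref{oneblock} gives
$\abs{\e[1_L(1_K-\Pi)]}\le\omega M\delta\phi(\rho)$. The same bound holds with
the whole space in place of $L$. Hence
\begin{align*}
\gamma(K\triangle L)&=\e[1_K+1_L-2\cdot1_L1_K]\\
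&\ge\e\bigl[(1-1_L)\Pi+1_L(1-\Pi)\bigr]-3\omega M\delta\phi(\rho),
\end{align*}
which implies \eqref{predeq}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
By Lemma \ref{haswidth}, we have only to choose $\theta$ and $M$ so that the
right side of \eqref{predeq} exceeds $\eps$. Let $Z,Z'$ be standard normal
variables, independent of each other and of $q$. Then
\[
p:=\e J_1=\e\,\Pb\bigl(\rho-\delta(q+\kappa Z)\bigr),\qquad
p_2:=\e J_1^2=\e\,\Pb\bigl(\rho-\delta(q+\kappa\min(Z,Z'))\bigr).
\]
By independence of the blocks,
\begin{equation}\label{moments}
\e\Pi=(1-p)^M,\qquad \e\Pi^2=(1-2p+p_2)^M .
\end{equation}
We also use the formula, valid for all real $v$,
\begin{equation}\label{tail}
\frac{\rho}{\phi(\rho)}\,\Pb(\rho-\delta v)
=\int_{-\theta v}^\infty e^{-z-z^2/(2\rho^2)}\,dz\le e^{\theta v}.
\end{equation}
\medskip

\noindent{\bf Step 1.} [Small $\eps$ and arbitrary $r\ge1$.]
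Suppose $\theta\le1/40$, so that $\delta\le1/20\le\rho$. Take
$M=\lceil\rho/\phi(\rho)\rceil$. Since $\rho/\phi(\rho)\ge1$,
\begin{equation}\label{Msize}
\theta\le M\delta\phi(\rho)\le2\theta .
\end{equation}
By \eqref{tail} and \eqref{mgf}, $p\le2\phi(\rho)/\rho$, so $Mp\le4$. By
Chebyshev's inequality, $p\le\Pb(1/4)+32\delta^2\le1/2$. Hence
$(1-p)^M\ge4^{-Mp}\ge4^{-4}$.

The density of $u_1$ on $[0,1]$ is at least $\delta\phi(\rho)$, and
$\PR(\abs q\le2)\ge3/4$. When $u_1\in[0,1]$ and $\abs{q(y_1)}\le2$, the value
$J_1$ lies between $\Pb(3/\kappa)$ and $1-\Pb(3/\kappa)$. So there is an absolute
constant $0<c_1\le1$ with
\[
p-p_2=\e[J_1(1-J_1)]\ge c_1\delta\phi(\rho).
\]
Now $1-2p+p_2\le(1-p)e^{-(p-p_2)}$. From \eqref{moments} and \eqref{Msize} we get
\[
\e\min(\Pi,1-\Pi)\ge\e\Pi-\e\Pi^2\ge4^{-4}\bigl(1-e^{-c_1\theta}\bigr)\ge c_2\theta,
\qquad c_2:=c_1/512 .
\]
Apply Lemma \ref{predict} with $\theta_1=1$ and $\omega=c_2/12$, so that $c$ and
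$m_0$ are absolute constants. It gives $\gamma(K\triangle L)\ge c_2\theta/2$
whenever $m\ge m_0$ and $N\le e^{cm}$.

Choose $\theta=4\eps/c_2$. There is an absolute $\eps_0>0$ such that
$\eps\le\eps_0$ implies both $\theta\le1/40$ and $m\ge m_0$, for every $r\ge1$.
For such $\eps$ we have $N(K,\eps)>e^{cm}$. By \eqref{param}, $m$ is at least an
absolute constant times $r^4/\eps^2$.
\medskip

\noindent{\bf Step 2.} [Error $\eps_1$ and large $r$.]
Fix $\theta$ large, and then $\omega$ small, so that
\begin{equation}\label{choice}
e^{-\theta^2\kappa^2/8}+3\omega\theta<\tfrac12-\eps_1 .
\end{equation}
Take $M=\lceil(\log2)/p\rceil$, and let $r\to\infty$. Then $m\to\infty$, and $q$
converges in law to a standard normal variable. The integral in \eqref{tail}
converges to $e^{\theta v}$ locally uniformly in $v$, and \eqref{mgf} supplies
uniform integrability. Therefore
\[
\frac{\rho\,p}{\phi(\rho)}\to e^{\theta^2(1+\kappa^2)/2}\ge1,\qquad
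\frac{p_2}{p}\to\frac{\e\, e^{\theta\kappa\min(Z,Z')}}{\e\, e^{\theta\kappa Z}}
\le e^{-\theta^2\kappa^2/4}.
\]
The last inequality uses $\min(Z,Z')\le(Z+Z')/2$.

It follows that $p\to0$, that $Mp\to\log2$, and that
$\limsup M\delta\phi(\rho)\le\theta$. By \eqref{moments}, $\e\Pi\to1/2$ and
$\var\Pi\le Mp_2$. Hence
\[
\liminf_{r\to\infty}\e\min(\Pi,1-\Pi)
=\tfrac12-\limsup_{r\to\infty}\e\abs{\Pi-\tfrac12}
\ge\tfrac12-e^{-\theta^2\kappa^2/8}.
\]
Lemma \ref{predict} and \eqref{choice} now give $r_1$ and $c>0$, depending only
on $\eps_1$, such that $N(K,\eps_1)>e^{cm}$ for $r\ge r_1$. Here $m$ is at least
a constant, depending on $\eps_1$, times $r^4$. Since $N(r,\eps)$ is
nonincreasing in $\eps$, this proves the lower bound for
$\eps_0\le\eps\le\eps_1$ and $r\ge r_1$.
\medskip

\noindent{\bf Step 3.} [The remaining range.]
If $\eps_0\le\eps\le\eps_1$ and $r\le r_1$, then $r^4/\eps^2$ is bounded in terms
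of $\eps_1$. A halfspace through the origin shows that $N(r,\eps)\ge1$. So
\eqref{maineq} holds here too, after decreasing $c(\eps_1)$.
\end{proof}

\end{document}
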